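\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\baselineskip=16pt
\parindent 20pt
{\flushleft{\Large\bf A Wronskian inequality for Riemann theta functions and the genus of periodic waves of bilinear equations}}\\[12pt]
\begin{center}
\begin{minipage}{5in}
{\small {\bf Abstract.} The theta function method gives periodic waves of genus one for Hirota bilinear equations, whether or not they are integrable. We ask how large the genus can be when the underlying abelian variety is simple. For fixed $g$ and $d$, a very general equation of high order in $d$ variables has a solution of genus $g$ exactly when $\binom{g+d+1}{2}\ge 2^g-1$. For individual equations in two variables we prove explicit bounds. An equation of order $n\ge4$ with distinct characteristics has genus less than $4n(n-1)$, unless it is Hietarinta's equation or its leading part is equivalent to $D_xD_tH(D_x^2,D_t^2)$. For the equations $(D_xD_t+B(D_x))f\cdot f=0$ of order $n\ge4$, one solution of genus at least $3(n-1)$ singles out the KdV and Sawada--Kotera equations. Both bounds come from an inequality for Wronskians along the theta divisor.}
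\end{minipage}
\end{center}
\vspace{12pt}

\noindent{\bf\large 1. Introduction}\\

Hirota's method replaces a nonlinear wave equation by a bilinear equation $(F(D)+c)f\cdot f=0$ \cite{Hirota}. Nakamura observed that a Riemann theta function of genus $g$ solves such an equation when its parameters satisfy $2^g$ constraints \cite{Na}. Fan and Chow condensed the case $g=1$ into a single formula and derived soliton limits from it \cite{FC}; for $g=2$ see \cite{Na,MZG}. With wave numbers and amplitudes prescribed, the constraints are overdetermined from $g=3$ on. Hirota and Ito proposed to examine which equations have three-periodic waves \cite{HI}, and this has been pursued numerically, for example in \cite{ZHS}. For the classical integrable equations, algebraic curves supply solutions of every genus \cite{Du}. For solitons, the question of which equations allow many phases has been studied in depth \cite{NZ,Hie}, most recently by Shi, who deduced all soliton conditions from the third one for irreducible $F$ \cite{Shi}. For theta functions we know of no earlier result that finds the genus at which the method stops, or that bounds the genus for a non-integrable partial differential equation.

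The purpose of this paper is to prove results of both kinds. They concern nondegenerate solutions in the sense of Definition 1, a condition that excludes products of solutions of lower genus. First, for fixed $g$, a very general equation of high order in $d$ variables has a solution of genus $g$ if and only if $\binom{g+d+1}{2}\ge2^g-1$. In two variables this means $g\le4$, so the mere existence of a three- or four-periodic wave does not indicate integrability. Second, for two explicit classes of equations of arbitrary order, we bound the genus in terms of the order alone. No Lax pair, spectral curve, reality condition or smallness of amplitude is assumed. The proofs show that a single solution of large genus forces the equation to pass the Painlev\'e test. We treat differential equations only, and Remarks 2 and 3 say what is left open.

Section 2 recalls the constraint equations, proves the Wronskian inequality and relates it to the Painlev\'e test. Section 3 deals with the general bilinear equation (Theorem 2). In Sections 4 and 5 the inequality is applied to equations with distinct characteristics (Theorem 3) and to higher order equations of KdV type (Theorem 4).\\[12pt]

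\noindent{\bf\large 2. Bilinear equations and Wronskians of theta functions}\\

Let $F$ be an even polynomial of degree $n$ in $d$ variables, with leading homogeneous part $F_n$. For functions of $\mathbf x\in\C^d$ put
$$F(D)f\cdot h=F(\partial_{\mathbf y})f(\mathbf x+\mathbf y)h(\mathbf x-\mathbf y)|_{\mathbf y=0}.$$
We study the equation
$$(F(D)+c)f\cdot f=0,\eqno(2.1)$$
where $c$ is an integration constant. For a symmetric $g\times g$ matrix $\tau$ with ${\rm Re}\,\tau>0$, let
$$\vartheta(\xi,\tau)=\sum_{m\in\Z^g}\exp(2\pi i\,m^T\xi-\pi m^T\tau m).$$
Its zeros form the theta divisor $\Theta$ of the abelian variety $X=\C^g/(\Z^g+i\tau\Z^g)$.

{\bf Definition 1.} A {\it solution of genus $g$} is a function
$$f=e^{Q(\mathbf x)}\vartheta(U\mathbf x+\sigma,\tau),\eqno(2.2)$$
with $U$ a $g\times d$ matrix and $Q$ a quadratic form, which satisfies (2.1) for some $c$ and all $\sigma\in\C^g$. It is {\it nondegenerate} if $X$ is simple and $U$ has rank $\min(g,d)$.

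The form $Q$ carries the constant backgrounds, such as $u_0$ in $u=u_0+2(\ln\vartheta)_{xx}$. We use three standard facts \cite{BL}. The non-simple abelian varieties form a countable union of proper subvarieties of the moduli space. If $X$ is simple, then $\Theta$ is reduced and irreducible. If $X$ is simple, then every complex line in $\C^g$ has Zariski dense image in $X$.

The following form of the constraints goes back to Nakamura \cite{Na}. For $\mu\in\{0,1\}^g$ put
$$\vartheta_\mu(\xi)=\sum_{m\in\mu+2\Z^g}\exp\big(2\pi i\,m^T\xi-\tfrac{\pi}{2}m^T\tau m\big),\qquad
\phi_\mu(\mathbf y)=e^{2Q(\mathbf y)}\vartheta_\mu(U\mathbf y).$$

{\bf Proposition 1.} The function (2.2) satisfies
$$F(D)f\cdot f=e^{2Q(\mathbf x)}\sum_\mu C_\mu(F)\,\vartheta_\mu(U\mathbf x+\sigma),\qquad C_\mu(F)=(F(\partial)\phi_\mu)(0).\eqno(2.3)$$
It is a solution if and only if $C_\mu(F+c)=0$ for all $\mu$.

{\it Proof.} Multiply the two series and use the sum and difference of the indices as new indices. They have the same parity, so $\vartheta(\xi+\eta)\vartheta(\xi-\eta)=\sum_\mu\vartheta_\mu(\xi)\vartheta_\mu(\eta)$. This gives (2.3), and the $\vartheta_\mu$ are linearly independent. $\square$

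In the rest of this section $d=2$, $\mathbf x=(x,t)$, $g\ge2$ and $n\ge4$. We absorb $c$ into $F(p_1,p_2)$ and fix a nondegenerate solution $f$. Put $w=\ln f$ and $w_a=\partial_x^{a_1}\partial_t^{a_2}w$. For $|a|\ge2$, the function $w_a$ depends only on $\xi=U\mathbf x+\sigma$. It lies in the function field $K$ of $X$ and is holomorphic off $\Theta$.

{\bf Proposition 2.} Let $\ell\neq0$ be a constant linear combination of $\partial_x$ and $\partial_t$. Then $\ell\vartheta$ does not vanish identically on $\Theta$, and $\ell^2w,\dots,\ell^{g+1}w$ are algebraically independent.

{\it Proof.} If $\ell$ were tangent to $\Theta$, then $\Theta$ would contain a dense line. This proves the first claim, and shows that $u=\ell^2w$ has a double pole along $\Theta$.

Suppose that the second claim fails. Differentiating the first algebraic dependence, we see that $\C(u,\ell u,\ell^2u,\dots)$ has transcendence degree less than $g$. At a point $\xi_0\notin\Theta$, some vector $Y\ne0$ therefore annihilates the gradients of all $\ell^ku$. Then $\partial_Yu$ vanishes on the $\ell$-line through $\xi_0$, hence everywhere. Lines in the direction $Y$ are dense too, so $u$ is constant, a contradiction. $\square$

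We compare the ranks of certain matrices on and off $\Theta$, in two cases.

(I) Put $G=g+3$. Let $\psi_1,\dots,\psi_G$ be $f,xf,tf,\partial_{\sigma_1}f,\dots,\partial_{\sigma_g}f$, and allow all derivatives $\partial^a$.

(II) Put $G=g+2$. Omit $tf$ from this list, and allow only derivatives in $x$.

\noindent In each case form the matrix $(\partial^a\psi_k(0,0))$, $|a|\le M$. Let $r(M)$ be its rank for general $\sigma$, and $r_\Theta(M)$ its rank for general $\sigma\in\Theta$. Then $r_\Theta(M)\le r(M)$. Off $\Theta$, dividing the $\psi_k$ by $f$ does not change the rank. By the Jacobian criterion and Proposition 2, for $M\ge1$,
$$\text{(I)}\quad r(M)=3+{\rm trdeg}\,K_M,\qquad\qquad\text{(II)}\quad r(M)=\min(M+1,G),\eqno(2.4)$$
where $K_M=\C(w_a:2\le|a|\le M)$. In both cases $r(M)=G$ for large $M$.

The next inequality is modelled on the classical count of Weierstrass points by a Wronskian.

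{\bf Theorem 1.} In both cases,
$$\sum_{M\ge0}\big(r(M)-r_\Theta(M)\big)\le G.\eqno(2.5)$$

{\it Proof.} Choose a set $\mathcal A$ of $G$ allowed multi-indices, exactly $r(M)$ of which have length at most $M$ for each $M$, such that
$$\Delta=\det\big(\partial^a(\psi_k/f)\big)_{a\in\mathcal A,\ 1\le k\le G}\not\equiv0.$$
All allowed indices of length at most one belong to $\mathcal A$. Expansion along the columns $1,x$ (and $t$ in case (I)) gives $\Delta=\pm\det(\partial_{\sigma_k}w_a)_{a\in\mathcal A,|a|\ge2}$. Thus $\Delta$ lies in $K$ and is holomorphic off $\Theta$.

Fix a general $\sigma\in\Theta$, so that $f(x,0)$ has a simple zero at $x=0$. After a constant invertible linear change of the $\psi_k$, their vanishing orders $o_k$ at the origin satisfy $\#\{k:o_k\le M\}=r_\Theta(M)$. In case (II) the order is taken along $t=0$. By the Leibniz rule, $\partial^a(\psi_k/f)=O(x^{o_k-1-|a|})$ on $t=0$. So the order of $\Delta$ along $\Theta$ is at least $\sum o_k-G-\sum_{\mathcal A}|a|$.

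This order cannot be positive, for then $\Delta$ would be a nonzero holomorphic function on $X$ with a zero. Finally,
$$\sum_k o_k=\sum_{M\ge0}(G-r_\Theta(M)),\qquad\sum_{a\in\mathcal A}|a|=\sum_{M\ge0}(G-r(M)),$$
and (2.5) follows. $\square$

To estimate $r_\Theta$ we use the Painlev\'e expansion \cite{WTC,GRH},
$$f=\sum_{j\ge1}f_j(t)z^j,\qquad z=x-f_0(t),\qquad f_1F_n(1,-f_0')\ne0.\eqno(2.6)$$
By Proposition 2, our solution has this form near a general point of $\Theta$. For any series (2.6) and $j\ge n-1$, the coefficient of $z^{j+1-n}$ in $F(D)f\cdot f$ is
$$2F_n(1,-f_0')\,j(j-1)\cdots(j-n+2)\,(j-2n+1)f_1f_j+R_j,\eqno(2.7)$$
where $R_j$ is a differential polynomial in the $f_i$ with $i<j$. Hence the $f_j$ with
$$j\in J=\{0,1,\dots,n-2,\ 2n-1\}$$
are free, and the equation determines the others recursively. At $j=2n-1$ there remains a condition $\mathcal C=0$. Here $\mathcal C$ is a rational function of $f_0,\dots,f_{n-2}$ and their derivatives, whose denominator is a power of $f_1F_n(1,-f_0')$.

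{\bf Definition 2.} $F$ {\it passes the Painlev\'e test} if $\mathcal C\equiv0$.

Equivalently, whenever $f^n$ divides $F(D)f\cdot f$ for a series (2.6), so does $f^{n+1}$. The property is therefore invariant under linear changes of $(x,t)$.

{\bf Proposition 3.} Suppose that $F$ fails the Painlev\'e test. Then in case (I)
$$r_\Theta(M)\le\sum_{N=0}^M\min(N+1,n-1).\eqno(2.8)$$
If moreover $F=p_1p_2+B(p_1)$, then in case (II)
$$r_\Theta(M)\le M+1-\Big\lfloor\frac{M-1}{n-1}\Big\rfloor,\qquad M\ge1.\eqno(2.9)$$

{\it Proof.} Give $f_j^{(m)}$ the {\it level} $j+\gamma m$, with $\gamma=1$ in case (I) and $\gamma=n-1$ in case (II). We check that all variables in (2.7) have level at most $j$. In case (I), counting derivatives shows that each monomial $f_i^{(m)}f_{i'}^{(m')}\prod_kf_0^{(m_k)}$, with $i,i',m_k\ge1$, satisfies
$$i+i'+m+m'+\sum_k(m_k-1)\le j+1.$$
In case (II), the only derivatives that occur are $f_0'$ and $f_i'$ with $i\le j+1-n$. In both cases the claim follows. So each $f_j^{(m)}$ is a rational function of the free variables $f_i^{(k)}$, $i\in J$, of no higher level.

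Consider the solutions $e^{s_0+s_1x+s_2t}f$, with $s_2=0$ in case (II). Their derivatives with respect to the parameters $(s,\sigma)$ at $s=0$ are the $\psi_k$. Near a general point of $\Theta$, their coefficients $f_j$ are holomorphic in $(t,s,\sigma)$. A variation of the parameters gives
$$\delta f=\sum_{j\ge1}\delta f_j\,z^j-\delta f_0\sum_{j\ge1}jf_jz^{j-1}.$$
If $\delta f_j^{(m)}(0)=0$ for all levels up to $M$, then the allowed derivatives of $\delta f$ of order at most $M$ vanish at the origin. In case (II) the conditions with $m=0$ suffice. Hence $r_\Theta(M)$ is at most the transcendence degree of the corresponding functions $f_j^{(m)}(t,s,\sigma)$.

Order the free variables by level, and within a level by $j$. The relation $\mathcal C=0$ is nontrivial. So some free variable $u$ of level at most $2n-1$, regarded as a function of $(t,s,\sigma)$, is algebraic over its predecessors. Differentiation in $t$ preserves the ordering, so the same holds for $u',u'',\dots$. All these may be discarded when we count transcendence degrees.

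In case (I) there are $\min(N+1,n-1)$ free variables of each level $N<2n-1$. There are $n$ of each level $N\ge2n-1$, and one of them is discarded. This proves (2.8).

In case (II), multiplying $f$ by a function of $t$ multiplies $F(D)f\cdot f$ by its square. Therefore $\mathcal C$ stays nonzero when we put $f_1=1$. Apply the preceding argument to $f/f_1(t)$, and count $f_1$ itself as one extra variable of level $1$. The levels $j+m(n-1)$ with $j\in J\setminus\{1\}$ run once through all nonnegative integers except $1$ and $n$. So the level $n$ is missing, and a progression with step $n-1$ and first term at most $2n-1$ is discarded. This removes at least $\lfloor(M-1)/(n-1)\rfloor$ levels up to $M$, which proves (2.9). $\square$

We shall detect failure of the test by a quadratic condition. Put $F^0=F_n$, in coordinates with $F_n(1,0)\ne0$. For $F=p_1p_2+B(p_1)$ we may instead put $F^0=p_1p_2+F_n$.

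{\bf Proposition 4.} Suppose that $F$ passes the Painlev\'e test. If the power series $h_1,h_2$ satisfy $F^0(D)\,x\cdot h_k=0$, then
$$F^0(\partial)\big[F^0(D)h_1\cdot h_2\big]\big|_{x=0}=0.\eqno(2.10)$$

{\it Proof.} The polynomial $\varepsilon^nF(p_1/\varepsilon,p_2/\varepsilon^\gamma)$, with $\gamma=1$ or $n-1$ respectively, passes the test and tends to $F^0$ as $\varepsilon\to0$. Since $\mathcal C$ is polynomial in the coefficients of $F-F_n$, the limit $F^0$ passes it too.

Let $\varepsilon_1^2=\varepsilon_2^2=0$. The series $x+\varepsilon_1h_1+\varepsilon_2h_2$ solves $F^0(D)f\cdot f=0$ modulo $\varepsilon_1\varepsilon_2$. Its free coefficients determine an exact solution through (2.7), and this differs from it by a term $\varepsilon_1\varepsilon_2h$. Thus
$$-F^0(D)h_1\cdot h_2=F^0(D)\,x\cdot h=xF^0(\partial)h-F^0_{p_1}(\partial)h.$$
Applying $F^0(\partial)$ to the right side gives $xF^0(\partial)^2h$, which vanishes at $x=0$. $\square$\\[12pt]

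\noindent{\bf\large 3. The general bilinear equation}\\

Here $d$ is arbitrary. Let $\mathcal P_n$ be the space of even polynomials of degree at most $n$ in $d$ variables. A property holds for {\it very general} $F\in\mathcal P_n$ if it holds outside a countable union of proper algebraic subsets. The number of parameters $(\tau,U,Q)$ is
$$s=\frac{g(g+1)}2+gd+\frac{d(d+1)}2=\binom{g+d+1}{2}.$$

The constraints are transcendental in these parameters, but they define an algebraic set in the following way. Start from the quasi-projective moduli space of pairs $(X,\Theta)$ with level $(4,8)$ structure, which carries a universal family \cite{Ig,BL}. Add $d$ invariant vector fields $\partial_1,\dots,\partial_d$ on $X$. Add also functions $w_{jk}=w_{kj}\in H^0(X,\mathcal O(2\Theta))$ such that $w_{jk}-\partial_j\partial_k\ln\theta$ is regular for every local equation $\theta$ of $\Theta$. These are algebraic conditions, and they say that $w_{jk}=\partial_j\partial_k\ln\vartheta+{\rm const}$. We obtain a smooth variety $\mathcal M$ of dimension $s$, with local analytic coordinates $(\tau,U,Q)$.

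The expression $F(D)f\cdot f/f^2$ is a differential polynomial in the $w_{jk}$. So it defines an algebraic family, over $\mathcal M$, of linear maps $\mathcal P_n\to H^0(X,\mathcal O(2\Theta))$. By (2.3) their components in the basis $\vartheta_\mu/\vartheta^2$ are the $C_\mu$. Hence the solutions form an algebraic set
$$\mathcal Z=\{C_\mu(F+c)=0\ \text{for all }\mu\}\subset\mathcal M\times\C\times\mathcal P_n.$$

{\bf Theorem 2.} For all $g,d\ge1$ there is an $n_0$ such that the following holds for even $n\ge n_0$.

(i) If $\binom{g+d+1}2\ge2^g-1$, then (2.1) has a nondegenerate solution of genus $g$ for very general $F\in\mathcal P_n$.

(ii) If $\binom{g+d+1}2<2^g-1$, then the $F$ having such a solution lie in a proper algebraic subset of $\mathcal P_n$.

{\it Proof.} (i) Take $Q=0$ and a real $\tau$ for which $X$ is simple. Take a real $U$ of maximal rank whose first column has rationally independent entries. We claim that at this point the $2^g(s+1)$ even functions consisting of the $\phi_\mu$ and their first derivatives in the $s$ parameters are linearly independent.

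A linear relation among them has the form
$$\sum_\mu\sum_{m\in\mu+2\Z^g}\big[a_\mu+A_\mu(m)+m^TB_\mu\mathbf y+Q_\mu(\mathbf y)\big]e^{-\pi m^T\tau m/2}\,e^{2\pi i\,m^TU\mathbf y}=0,$$
with constants $a_\mu$, matrices $B_\mu$ and quadratic forms $A_\mu,Q_\mu$. For real $\mathbf y$ this is a polynomial with almost periodic coefficients, and the frequencies $U^Tm$ are distinct. Taking Fourier means, from the highest degree in $\mathbf y$ downwards, shows that every bracket vanishes. Each coset $\mu+2\Z^g$ is Zariski dense in $\C^g$, so the relation is trivial.

For large $n$ the Taylor polynomials of degree $n$ of these functions are independent as well. We can therefore choose $F\in\mathcal P_n$ so that the $C_\mu(F)$ and all their first derivatives in the parameters take any given values. Make all $C_\mu(F)$ zero. Since $s+1\ge2^g$, we can also make the $s$ derivative vectors, together with the nonzero vector $(C_\mu(1))_\mu$, span $\C^{2^g}$. At this point $\mathcal Z$ is smooth and $\mathcal Z\to\mathcal P_n$ is a submersion. So the component $\mathcal Z_0$ through it dominates $\mathcal P_n$.

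The chosen point is nondegenerate. Hence the degenerate points of $\mathcal Z_0$ lie in countably many proper subvarieties. Over a very general $F$, each of them meets the fibre of $\mathcal Z_0$ in a set of smaller dimension than the fibre. They cannot cover it, which proves (i).

(ii) Let $\mathcal N_n\subset\mathcal M$ be the set where $F\mapsto(C_\mu(F))_\mu$ is not surjective on $\mathcal P_n$. These algebraic sets decrease with $n$, so they are constant for $n\ge n_0$. At a point of all the $\mathcal N_n$, a nontrivial combination of the even functions $\phi_\mu$ has zero Taylor series. The same combination of the $\vartheta_\mu$ then vanishes on $U\C^d$. At a nondegenerate point this contradicts density.

Thus for $n\ge n_0$ all nondegenerate solutions lie over $\mathcal M\setminus\mathcal N_n$. That part of $\mathcal Z$ has dimension $s+1+\dim\mathcal P_n-2^g<\dim\mathcal P_n$, which proves (ii). $\square$

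{\bf Remark 1.} The condition in (i) reads $g\le4$ for $d=1,2$, $g\le5$ for $d=3,4$, and $g\le6$ for $d=5$. The polynomial $F$ in the proof can be taken real. The implicit function theorem then gives, for an open set of real equations, solutions with real $\tau,U,Q$. For real $\sigma$ these have $f>0$, so the waves have no singularities.\\[12pt]

\noindent{\bf\large 4. Equations with distinct characteristics}\\

We now take $d=2$ and $n\ge4$, and assume that $F_n$ has $n$ distinct roots on the projective line. The lower order terms are arbitrary. Two forms are {\it equivalent} if they differ by a linear change of variables and a constant factor. Two kinds of leading part will be exceptional:
$$p_1(p_1^3-p_2^3),\eqno(4.1)$$
$$p_1p_2H(p_1^2,p_2^2),\qquad H\text{ a binary form}.\eqno(4.2)$$
The first gives the equation
$$(D_x^4-D_xD_t^3+c_1D_x^2+c_2D_xD_t+c_3D_t^2+c)f\cdot f=0,$$
found by Hietarinta with the three-soliton condition \cite{Hie}. The next statement agrees with the outcome of the searches \cite{Hie,GRH}; we need it for all orders.

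{\bf Proposition 5.} If $F$ passes the Painlev\'e test, then $F_n$ is equivalent to (4.1).

{\it Proof.} Write $F_n=L_1\cdots L_n$ with linear factors. By linear invariance, we may use Proposition 4 with $x$ replaced by $v\cdot\mathbf x$ for a general $v\in\C^2$. If $P\ne0$ and $L_i(P)=0$, the linearized equation has the solution
$$h_P=(v\cdot\mathbf x+\beta_P)e^{P\cdot\mathbf x},\qquad
\beta_P=-\frac{\partial_v^2F_n(P)}{\partial_vF_n(P)}=-2\sum_{m\ne i}\frac{L_m(v)}{L_m(P)}.$$
For two such solutions,
$$F_n(D)h_P\cdot h_{P'}=\big[F_n(P-P')(v\cdot\mathbf x+\beta_P)(v\cdot\mathbf x+\beta_{P'})+{\rm const}\big]e^{(P+P')\cdot\mathbf x}.$$
Suppose that $F_n(P+P')=0\ne F_n(P-P')$. Then (2.10) becomes
$$\beta_P+\beta_{P'}=\beta_{P+P'}.\eqno(4.3)$$
Both sides are linear in $v$, so (4.3) holds for every $v$.

Move any two roots to $0$ and $\infty$, so that $F_n=p_1p_2\prod_{m=1}^{n-2}(p_2-\rho_mp_1)$. Call $\rho_l$ unpaired if $-\rho_l$ is not a root. For such an $l$, take $P=(1,0)$, $P'=(0,\rho_l)$ and $v=P+P'$ in (4.3). This gives
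$$\rho_l\sum_m\rho_m^{-1}+\rho_l^{-1}\sum_m\rho_m=n-1.\eqno(4.4)$$
At most two values of $\rho_l$ satisfy (4.4). The number of unpaired roots is even, and the paired ones cancel in both sums. If there are no unpaired roots, both sums vanish. If there are two, $\rho$ and $\rho'$, then (4.4) says $2+\rho/\rho'+\rho'/\rho=n-1$. In either case
$$\Big(\sum_m\rho_m\Big)\Big(\sum_m\rho_m^{-1}\Big)\in\{0,n-1\}.\eqno(4.5)$$

Now put one root at $\infty$ and the others at $k_1,\dots,k_{n-1}$, with $\sum k_j=0$. For the pair $(k_j,\infty)$ we have $\rho_m=k_m-k_j$. By (4.5), each number
$$b_j=k_j\sum_{m\ne j}\frac1{k_j-k_m}$$
is $0$ or $1$. But $\sum_jb_j=\binom{n-1}2$. Hence $n=4$ and all $b_j=1$. If the $k_j$ are the roots of $k^3+ak+b$, then $b_j=3k_j^2/(3k_j^2+a)$. So $a=0$, which gives (4.1). $\square$

Failure of the test does not yet bound the genus, because the solution might belong to a reduction of the equation with fewer characteristics. We exclude this next. Let $f$ be a nondegenerate solution with $g\ge2$, and in case (I) put $h(N)=r(N)-r(N-1)$, with $r(-1)=0$. For $N\ge2$ define
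$$I_N=\Big\{\sum_{|a|=N}c_ap^a\in K[p_1,p_2]\ :\ \sum c_a\,dw_a\in\sum_{2\le|b|<N}K\,dw_b\Big\}.$$
By (2.4), $h(N)=N+1-\dim_KI_N$. Differentiation gives $p_1I_N+p_2I_N\subset I_{N+1}$. In terms of $w$ the equation is
$$\tfrac12F(\partial_{\mathbf y})\exp\Big(2\sum_{|a|=2,4,\dots}w_a\frac{\mathbf y^a}{a!}\Big)\Big|_{\mathbf y=0}=0.\eqno(4.6)$$
Derivatives of order $n$ enter it only through $F_n(\partial)w$, so $F_n\in I_n$.

We recall a fact on binary forms. Let $I$ be a space of dimension $k>0$ of forms of degree $N$, with greatest common divisor $R$. By the Hilbert--Burch theorem \cite{Ei}, the syzygies of a basis have $k-1$ free generators, whose degrees are positive and sum to $N-\deg R$. So $\dim(p_1I+p_2I)\ge k+1$. If equality holds, all these generators are linear, and $I$ consists of all multiples of $R$ of degree $N$. In particular
$$h(N+1)\le h(N)\le n\qquad\text{for }N\ge n.\eqno(4.7)$$

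The next proof uses Lax's oscillatory expansions \cite{Lax}. Its idea, that two waves can generate a third along another characteristic, is familiar from the work of Rauch and Reed \cite{RR}.

{\bf Proposition 6.} If $0<h(N)=h(N+1)<n$ for some $N\ge n$, then $F_n$ is equivalent to a form (4.2).

{\it Proof.} Put $e=h(N)$. Choose coordinates in which $F_n=\prod_{i=1}^n(p_2-\lambda_ip_1)$, and put $\ell_i=\partial_t-\lambda_i\partial_x$. By the fact just recalled, $I_N$ and $I_{N+1}$ consist of the multiples of one form $R$ of degree $e$. It divides $p_1^{N-n}F_n$ and $p_2^{N-n}F_n$, so we may take $R=\prod_{i\le e}(p_2-\lambda_ip_1)$.

Let $L$ be the algebraic closure of $K_{N-1}$ in $K$. If $T\in I_N$ has constant coefficients, then $T(\partial)w\in L$. If $e=1$, it follows that $\ell_1$ preserves $L$. By Proposition 2, $L$ then has transcendence degree $g$, which contradicts $h(N)>0$. So $e\ge2$.

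{\it Step 1: the reduced system.} Let $y$ be a transcendence basis of $K_{N-1}$, and put
$$v_i=\partial_x^{N-e+1}\prod_{j\le e,\ j\ne i}\ell_j\,w,\qquad i=1,\dots,e.$$
Evaluation at the points $(1,\lambda_j)$ shows that the symbols of the $v_i$ form a basis modulo $I_N$, and those of the $\partial_xv_i$ a basis modulo $I_{N+1}$. So $(y,v)$ is a transcendence basis of $K_N$, and $(y,v,v_x)$ are algebraically independent. Also $\ell_iv_i$ is the $x$-derivative of $\partial_x^{N-e}R(\partial)w\in L$, and is thus algebraic over $K_N$. Near a general point of $X$ we therefore have
$$y_x=\Phi(y,v),\qquad v_t=\Lambda v_x+\Omega(y,v),\qquad y_t=\Psi(y,v),\eqno(4.8)$$
with holomorphic $\Phi,\Omega,\Psi$ and $\Lambda={\rm diag}(\lambda_1,\dots,\lambda_e)$. The $w_a$ with $2\le|a|\le N$ are holomorphic functions of $(y,v)$.

Since $(y,v,v_x)$ are independent, relations among them that hold for $f$ are identities. This has two consequences. First, every solution of (4.8) gives functions $w_a$ which satisfy (4.6), the definition of $v$, and
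$$\partial_xw_a=w_{a+(1,0)},\qquad\partial_tw_a=w_{a+(0,1)},\qquad2\le|a|<N.\eqno(4.9)$$
Second, $\Phi_y\Psi+\Phi_v(\Lambda v_x+\Omega)=\Psi_y\Phi+\Psi_vv_x$ identically. Hence the first two equations of (4.8) imply
$$\partial_x(y_t-\Psi)=\Phi_y\,(y_t-\Psi).\eqno(4.10)$$

{\it Step 2: two formal waves.} Fix distinct $i,j\le e$ and $l>e$. Define $\nu_0\ne0,1$ by $\nu_0\lambda_i+(1-\nu_0)\lambda_j=\lambda_l$. Let $\Gamma$ be the ring of rational functions of $\nu$ that are regular at $\nu_0$. Put
$$P=\nu(1,\lambda_i),\quad P'=(1-\nu)(1,\lambda_j),\quad
E_1=\varepsilon_1e^{kP\cdot\mathbf x},\quad E_2=\varepsilon_2e^{kP'\cdot\mathbf x},\quad\varepsilon_1^2=\varepsilon_2^2=0.$$
We perturb the solution of (4.8) given by $f$ by multiples of $E_1$, $E_2$ and $E_1E_2$. The coefficients will lie in $\Gamma[[x,t]]((k^{-1}))$.

Seek the coefficient of $E_1$ in $(y,v)$ as $\sum_{m\ge0}(Y_m,V_m)(k\nu)^{-m}$. The first two equations of (4.8) require $Y_0=0$, $(\lambda_i-\Lambda)V_0=0$ and
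$$Y_{m+1}=(\Phi_y-\partial_x)Y_m+\Phi_vV_m,\qquad
(\lambda_i-\Lambda)V_{m+1}=\Omega_yY_m-(\partial_t-\Lambda\partial_x-\Omega_v)V_m,$$
with coefficients evaluated on the unperturbed solution. The $i$th row of the last equation is a transport equation for the $i$th component of $V_m$. The other rows give the other components of $V_{m+1}$. So there is a solution in $\C[[x,t]]$ with $V_0\ne0$. The coefficient of $E_2$ is found in the same way.

For the coefficient of $E_1E_2$, these two equations form an inhomogeneous linear system with operator
$$k\,{\rm diag}\big(1,\ \nu\lambda_i+(1-\nu)\lambda_j-\Lambda\big)+(\text{terms independent of }k).$$
The diagonal matrix is invertible over $\Gamma$, because $l>e$. So the system is solved by a geometric series in $k^{-1}$. The third equation of (4.8) follows from (4.10), since $\partial_x-\Phi_y$ is invertible on the multiples of each of $E_1$, $E_2$ and $E_1E_2$.

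{\it Step 3: the resonance.} The operator $\partial_x$ is invertible on such multiples as well. By (4.9), the perturbed $w_a$ are therefore the derivatives of
$$w+\eta_1E_1+\eta_2E_2+\eta_{12}E_1E_2,$$
where the perturbation is obtained by applying $\partial_x^{-2}$ to that of $w_{xx}$. Since $V_0\ne0$, both $\eta_1$ and $\eta_2$ are nonzero. Rescaling $\varepsilon_1$ and $\varepsilon_2$ by powers of $k\nu$ and $k(1-\nu)$, we may assume that $\eta_m=q_m+O(k^{-1})$ with $0\ne q_m\in\C[[x,t]]$, for $m=1,2$.

Since $F_n(P)=F_n(P')=0$, the coefficient of $E_1E_2$ in (4.6) gives
$$\big[k^nF_n(P+P')+O(k^{n-1})\big]\eta_{12}+k^nq_1q_2\big[F_n(P+P')+F_n(P-P')\big]=O(k^{n-1}).$$
The first bracket is a differential operator, and $F_n(P+P')$ is a nonzero element of $\Gamma$. So $\eta_{12}$ contains no positive power of $k$, and its constant term $q_{12}\in\Gamma[[x,t]]$ satisfies
$$F_n(P+P')(q_{12}+q_1q_2)+F_n(P-P')q_1q_2=0.$$
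At $\nu=\nu_0$ we have $P+P'=(1,\lambda_l)$, and hence $F_n(P-P')=0$. In other words, the harmonic conjugate of $\lambda_l$ with respect to $\lambda_i$ and $\lambda_j$ is again a root of $F_n$.

{\it Step 4: the position of the roots.} Send $\lambda_1$ to $\infty$ by a M\"obius transformation. Let $S$ be the image of $\{\lambda_2,\dots,\lambda_e\}$ and $S'$ the image of $\{\lambda_{e+1},\dots,\lambda_n\}$. Both are nonempty. By Step 3, $2a-b\in S\cup S'$ for all $a\in S$ and $b\in S'$.

Choose such a pair with $\delta=|a-b|$ maximal. The point $2a-b$ is at distance $2\delta$ from $b$, so it lies in $S'$. Any point other than $a$ is at distance greater than $\delta$ from one of $b$ and $2a-b$. Hence $S=\{a\}$, and $S'$ is symmetric about $a$. Moving $a$ to $0$ gives (4.2). $\square$

{\bf Theorem 3.} Let $F$ be an even polynomial of degree $n\ge4$ in two variables. Suppose that $F_n$ has distinct roots and is not equivalent to (4.1) or (4.2). Then every nondegenerate solution of (2.1) has genus
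$$g\le4n(n-1)-3.$$

{\it Proof.} We may assume $g\ge2$. We have $G=g+3=\sum_Nh(N)$. By (4.7) and Proposition 6, for $N\ge n$ the sequence $h(N)$ decreases strictly once it is below $n$, until it reaches zero. These terms sum to at most $n(n-1)/2$. If $h(n)<n$, then
$$G\le\frac{n(n+1)}2+\frac{n(n-1)}2=n^2,$$
and we are done.

Otherwise let $N_0\ge n$ be the last index with $h(N_0)=n$, and put $m=N_0-n+2$. Since $\dim I_n=1$, we have $I_N=0$ for $N<n$. So $h(N)=\min(N+1,n)$ for $N\le N_0$, and
$$G\le n(n-1)+nm.\eqno(4.11)$$
By Proposition 5, $F$ fails the Painlev\'e test. Then (2.8) gives
$$r(M)-r_\Theta(M)\ge M-n+2,\qquad n-1\le M\le N_0.$$
The other terms of (2.5) are nonnegative, so $m(m+1)/2\le G$. Together with (4.11) this gives $m(m-2n+1)\le2n(n-1)$, which is false for $m\ge3n-2$. Hence $m\le3(n-1)$, and (4.11) yields $G\le4n(n-1)$. $\square$

{\bf Remark 2.} For $n=4$ the exception (4.2) has an integrable origin. Suppose that $f$ has the form (2.2), with $X$ simple and $U$ of rank two, and that $q=w_{xt}$ satisfies the Tzitz\'eica equation
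$$(\ln q)_{xt}=-2q+\kappa q^{-2}.$$
See \cite{CS} for its finite-gap solutions. Direct differentiation gives
$$(q_{xx}/q+6w_{xx})_t=0,\qquad(q_{tt}/q+6w_{tt})_x=0.$$
By density both expressions in parentheses are constant, and a change of the $x^2$ and $t^2$ terms of $Q$ makes them zero. Then $D_x^3D_tf\cdot f=D_xD_t^3f\cdot f=0$, so $f$ solves $D_xD_t(D_x^2+D_t^2)f\cdot f=0$. We have not decided whether the genus is bounded in the case (4.2) with $n\ge6$.

{\bf Corollary 1.} For all large even $n$, a very general equation of order $n$ in two variables fails the Painlev\'e test and has nondegenerate solutions of genus $1,2,3$ and $4$. It has none of genus greater than $4n(n-1)-3$.

{\it Proof.} A general binary form of degree $n\ge6$ has distinct roots, no four of which are harmonic. So it is not equivalent to (4.1) or (4.2). Apply Proposition 5 and Theorems 2 and 3. $\square$

{\bf Remark 3.} Theorem 2 also excludes each fixed genus $g\ge5$ once $n$ is large, but its $n_0$ depends on $g$. We have therefore not proved that the largest genus in Corollary 1 is exactly four. Nor do we claim that the bounds in Theorems 3 and 4 are sharp.\\[12pt]

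\noindent{\bf\large 5. The higher order equations of KdV type}\\

Finally we consider
$$(D_xD_t+B(D_x)+c)f\cdot f=0,\eqno(5.1)$$
where $B$ is an even polynomial of degree $n\ge4$. The substitution $u=2(\ln f)_{xx}$ turns (5.1) into an evolution equation of order $n-1$. Up to scaling, a Galilean transformation and a constant shift of $u$, this is the KdV equation for $n=4$ and the Sawada--Kotera equation for $n=6$. All characteristics of (5.1) coincide, so Theorem 3 does not apply. Case (II) of Theorem 1 gives a bound that is linear in $n$.

{\bf Theorem 4.} If (5.1) has a nondegenerate solution of genus $g\ge3(n-1)$, then $n=4$ or $n=6$.

{\it Proof.} Let $n\ge8$. We first show that the Painlev\'e test fails. After rescaling, $F^0=p_1^n+p_1p_2$. The equation $F^0(D)\,x\cdot h=0$ has the solutions
$$h_1=(x-n)e^{x-t}=(\partial_p-n)e^{px-t}\big|_{p=1},\qquad h_2=x^4.$$
Put $\varphi(p)=F^0(p,-1)=p^n-p$. Then
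$$F^0(D)\,e^{px-t}\cdot x^4=e^{px-t}\sum_{j=0}^4(-1)^j\binom4j\varphi^{(j)}(p)\,x^{4-j}.$$
Applying $F^0(\partial)$ and setting $x=t=0$ replaces $e^{px-t}x^{4-j}$ by $\varphi^{(4-j)}(p)$. The result is
$$D_p^4\varphi\cdot\varphi=12n(n-1)p^{2n-4}-2n(n-1)(n-2)(n-7)p^{n-3}.$$
Now apply $\partial_p-n$ at $p=1$. The left side of (2.10) at $t=0$ equals
$$12n(n-1)(n-4)+6n(n-1)(n-2)(n-7)=6n(n-1)^2(n-6)\ne0.$$
By Proposition 4, the test fails.

Combining (2.4), (2.5) and (2.9) in case (II), we obtain
$$\sum_{j=0}^{g}\Big\lfloor\frac j{n-1}\Big\rfloor\le g+2.$$
For $g\ge3(n-1)$ the left side is at least
$$3(n-1)+3\big(g-3(n-1)+1\big)\ge g+3,$$
a contradiction. $\square$

\begin{thebibliography}{99}
\bibitem{Hirota} R. Hirota, {\it The Direct Method in Soliton Theory}, Cambridge University Press, 2004.
\bibitem{Na} A. Nakamura, A direct method of calculating periodic wave solutions to nonlinear evolution equations I, II, J. Phys. Soc. Japan 47 (1979), 1701--1705; 48 (1980), 1365--1370.
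\bibitem{FC} E. G. Fan and K. W. Chow, A Riemann theta function formula with its application to double periodic wave solutions of nonlinear equations, arXiv:1001.2159.
\bibitem{MZG} W. X. Ma, R. G. Zhou and L. Gao, Exact one-periodic and two-periodic wave solutions to Hirota bilinear equations in 2+1 dimensions, arXiv:0812.4316.
\bibitem{HI} R. Hirota and M. Ito, A direct approach to multi-periodic wave solutions to nonlinear evolution equations, J. Phys. Soc. Japan 50 (1981), 338--342.
\bibitem{ZHS} Y. N. Zhang, X. B. Hu and J. Q. Sun, Numerical calculation of $N$-periodic wave solutions to coupled KdV-type equations, arXiv:1708.07258.
\bibitem{Du} B. A. Dubrovin, Theta functions and non-linear equations, Russian Math. Surveys 36:2 (1981), 11--92.
\bibitem{NZ} A. C. Newell and Y. B. Zeng, The Hirota conditions, J. Math. Phys. 27 (1986), 2016--2021.
\bibitem{Hie} J. Hietarinta, A search for bilinear equations passing Hirota's three-soliton condition. I. KdV-type bilinear equations, J. Math. Phys. 28 (1987), 1732--1742.
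\bibitem{Shi} Z. Shi, From the three-soliton condition to the $N$-soliton conditions for irreducible symbols and selected reducible families, arXiv:2612.20393.
\bibitem{BL} C. Birkenhake and H. Lange, {\it Complex Abelian Varieties}, 2nd ed., Springer, 2004.
\bibitem{WTC} J. Weiss, M. Tabor and G. Carnevale, The Painlev\'e property for partial differential equations, J. Math. Phys. 24 (1983), 522--526.
\bibitem{GRH} B. Grammaticos, A. Ramani and J. Hietarinta, A search for integrable bilinear equations: the Painlev\'e approach, J. Math. Phys. 31 (1990), 2572--2578.
\bibitem{Ig} J. Igusa, {\it Theta Functions}, Springer, 1972.
\bibitem{Ei} D. Eisenbud, {\it The Geometry of Syzygies}, Springer, 2005, Chapter 3.
\bibitem{Lax} P. D. Lax, Asymptotic solutions of oscillatory initial value problems, Duke Math. J. 24 (1957), 627--646.
\bibitem{RR} J. Rauch and M. Reed, Propagation of singularities for semilinear hyperbolic equations in one space variable, Ann. of Math. 111 (1980), 531--552.
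\bibitem{CS} I. Yu. Cherdantsev and R. A. Sharipov, Finite-gap solutions of the Bullough--Dodd--Zhiber--Shabat equation, Theoret. Math. Phys. 82 (1990), 108--111.
\end{thebibliography}
\end{document}
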